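\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\z}{\mathbf z}
\newcommand{\Ent}{\mathbf H}
\newcommand{\PGL}{\mathsf{PGL}(d,\mathbb R)}

\begin{document}
\title[Dimension gaps for Anosov limit sets]{Porosity and an Asymptotically Sharp Dimension Gap for Projective Anosov Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\PGL$, $d\ge3$, be a projective Anosov subgroup with limit set $\Lambda\subset\mathbb{RP}^{d-1}$. Yao proved that $\dim_H\Lambda<d-1$. We strengthen this as follows.
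\begin{itemize}
\item The set $\Lambda$ is always porous, so even its Assouad dimension is less than $d-1$.
\item If $\Lambda$ is connected, then $\dim_H\Lambda\le d-1-c$ for an absolute constant $c>0$, and $\dim_H\Lambda\le d-\frac32+o(1)$ as $d\to\infty$.
\item The constant $\frac32$ is optimal: for every $d$, there are open sets of surface group representations with $\dim_H\Lambda>d-\frac32-\varepsilon$.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Hausdorff dimension of the limit set of a convex cocompact Kleinian group is its critical exponent (Sullivan~\cite{Su}), and it is less than $2$ unless the group is cocompact. This inequality is not uniform, even for connected limit sets: quasi-Fuchsian limit circles can have dimension arbitrarily close to $2$ (see Bishop--Jones~\cite{BJ}). We show that real projective space behaves differently.

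We work with the Anosov subgroups of Labourie~\cite{La} and Guichard--Wienhard~\cite{GW}. Write $\sigma_1\ge\dots\ge\sigma_d$ for singular values. A finitely generated group $\Gamma\subset\PGL$ is \emph{projective Anosov} if $\frac{\sigma_1}{\sigma_2}(\gamma)$ grows exponentially with the word length $|\gamma|$. Such a group is hyperbolic, and its \emph{limit set} $\Lambda=\Lambda^1(\Gamma)$, the closure of the attracting fixed points, is a copy of $\partial\Gamma$ in $\mathbb{RP}^{d-1}$ (see \cite{KLP,BPS}). So $\Lambda$ is connected exactly when $\Gamma$ is one-ended. We always assume that $\Gamma$ is non-elementary.

The \emph{affinity exponent} $\alpha(\Gamma)$ is the critical exponent of
\[
\Phi_\Gamma(s)=\sum_{\gamma\in\Gamma}\frac{\sigma_2}{\sigma_1}(\gamma)\cdots\frac{\sigma_p}{\sigma_1}(\gamma)\Big(\frac{\sigma_{p+1}}{\sigma_1}(\gamma)\Big)^{s-p+1},\qquad p=\min\{\lceil s\rceil,d-1\}.
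\]

\begin{theorem}[{Pozzetti--Sambarino--Wienhard~\cite[Theorem B]{PSW}}]\label{psw}
Every projective Anosov subgroup satisfies $\dim_H\Lambda\le\alpha(\Gamma)$.
\end{theorem}

The earlier results closest to ours are the following.
\begin{enumerate}
\item Li--Pan--Xu~\cite{LPX} proved equality in Theorem~\ref{psw} for irreducible groups when $d=3$. They deduced that small irreducible deformations of a cocompact Fuchsian group in $\mathsf{SL}(2,\R)\subset\mathsf{SL}(3,\R)$ have limit circles of dimension close to $\frac32$. Yao--Zhang~\cite{YZ} showed that values above $\frac32$ occur.
\item Ledrappier--Lessa~\cite{LL} obtained dimension gaps in flag manifolds.
\item Yao~\cite{Y} proved that $\dim_H\Lambda=d-1$ only for cocompact lattices in $\mathsf{PGL}(2,\R)$. The proof gives no lower bound on the codimension.
\end{enumerate}

\begin{question}
For $d\ge3$, how close to $d-1$ can the dimension of $\Lambda$ be?
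\end{question}

Our first result strengthens Yao's theorem with no extra hypothesis. A set is \emph{porous} if, for some $\eta>0$, every ball of radius $r\le1$ centered on it contains a ball of radius $\eta r$ that misses it. Porosity is equivalent to the Assouad dimension not being full \cite[Theorem 5.2]{Lu}.

\begin{theorem}\label{porous}
For $d\ge3$, the limit set of every projective Anosov subgroup of $\PGL$ is porous. Hence its Assouad, box and Hausdorff dimensions are less than $d-1$.
\end{theorem}

Our main result makes the gap uniform for one-ended groups.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for every $d\ge3$ and every projective Anosov subgroup $\Gamma\subset\PGL$ with connected limit set,
\[
\dim_H\Lambda\le\min\Big\{d-1-c,\ d-\frac32+\frac{C}{\sqrt{\log d}}\Big\}.
\]
Moreover, if $\Lambda$ spans $\R^d$ and $\dim_H\Lambda\ge d-2$, then $\Lambda$ is either the boundary of a properly convex domain or a non-contractible circle.
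\end{theorem}

In particular, all Anosov surface groups in $\mathsf{SL}(3,\R)$, of all genera, have limit circles of dimension at most $2-c$. The second bound is asymptotically sharp.

\begin{theorem}\label{sharp}
For every $d\ge3$ and $\varepsilon>0$, there are a closed surface group $\Gamma_0$ and a non-empty open set of projective Anosov representations $\rho:\Gamma_0\to\PGL$ with $\dim_H\Lambda^1(\rho(\Gamma_0))>d-\frac32-\varepsilon$.
\end{theorem}

Thus the infimum of the codimensions of connected limit sets in $\mathbb{RP}^{d-1}$ lies in $[c,\frac12]$ and tends to $\frac12$ as $d\to\infty$.

\begin{remark}
By \cite{YZ}, the error term in Theorem~\ref{main} cannot be dropped when $d=3$. We do not determine the exact supremum for any fixed $d$. We also do not obtain a uniform gap for disconnected limit sets, such as those of free groups. For these we prove only Theorem~\ref{porous}, whose constant depends on the group.
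\end{remark}

\section{Notation and Conventions}
\subsection{Linear Algebra}
Throughout, $d\ge3$ and $k=d-2$. We represent $g\in\PGL$ by a matrix of determinant $\pm1$ and put
\[
\ell(g)=\log\frac{\sigma_1}{\sigma_d}(g),\qquad \psi(g)=\sum_{i=2}^{d-1}\log\frac{\sigma_1}{\sigma_i}(g)=\log\big(\sigma_1^{d-1}\sigma_d\big)(g).
\]
Then $0\le\psi\le k\ell$ and $\psi+\ell=d\log\sigma_1$. For $\beta\ge0$ we have $\Phi_\Gamma(k+\beta)=\sum_\gamma e^{-\psi(\gamma)-\beta\ell(\gamma)}$.

\subsection{Convex Bodies}
For a convex body $P$ of dimension at least $2$, let $|P|$ be its volume, and let $\Pr_P$ and $\E_P$ refer to its uniform probability measure. We use three standard facts, with absolute constants (see \cite{BGVV}):
\begin{itemize}
\item affine images of $\Pr_P$ are log-concave;
\item an isotropic log-concave density on $\R^2$ is at most $Ce^{-c|u|}$;
\item $\Pr_P(|f|>s\,\E_P|f|)\le Ce^{-cs}$ for affine $f$ (Borell's lemma).
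\end{itemize}
The last one gives, for convex bodies $P'\subset P$,
\begin{equation}\label{borell}
\E_{P'}|f|\le C\big(1+\log(|P|/|P'|)\big)\,\E_P|f|.
\end{equation}

\begin{lemma}\label{signs}
For $\eta>0$ there is $C_\eta$, independent of $P$ and its dimension, with the following property. If $f,f'$ are affine, $\E_P|f|=\E_P|f'|=1$, and $f$ takes each sign with probability at least $\eta$, then $\E_P|f-f'|\le C_\eta\Pr_P(ff'<0)$.
\end{lemma}
\begin{proof}
Implicit constants here depend only on $\eta$. Both functions factor through an affine surjection onto $\R^2$, which we choose so that the image density $\varphi$ is isotropic. For some $r=r(\eta)>0$, the convex set $\{\varphi\ge r\}$ has mass at least $1-\eta/2$. It lies in a ball of radius $O(1)$ about $0$ and has area $\gtrsim1$ on each side of the line $\{f=0\}$. So it contains a disc $\Delta$ of radius $\gtrsim1$ centered on that line.

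On affine functions, the norms of $L^1(\varphi)$ and $L^2(\Delta)$ are therefore uniformly equivalent. Hence $\E_P|f-f'|$ is at most a constant times the angle between $f$ and $f'$ in $L^2(\Delta)$. As $f$ vanishes on a diameter, this angle is at most a constant times the area of $\Delta\cap\{ff'<0\}$, which is at most $r^{-1}\Pr_P(ff'<0)$.
\end{proof}

\section{Projective Anosov Subgroups}
We identify $\Lambda$ with $\partial\Gamma$ and recall some standard properties.

\begin{lemma}[see \cite{GW,KLP,BPS}]\label{standard}
Let $\Gamma\subset\PGL$ be projective Anosov.
\begin{enumerate}
\item $\Gamma$ acts minimally on $\Lambda$. There is a continuous equivariant family of hyperplanes $H_x$, $x\in\Lambda$, with $H_x\cap\Lambda=\{x\}$.
\item If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, then every limit of $\gamma_n/\sigma_1(\gamma_n)$ has image $x$ and kernel $H_y$. In particular, $\gamma_n\to x$ locally uniformly off $H_y$.
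\item $\log\sigma_1$ and $\log\sigma_d$ are additive up to a bounded error on products $\gamma\gamma'$ with $|\gamma\gamma'|=|\gamma|+|\gamma'|$.
\item If $|\gamma_n|\to\infty$ and $\gamma_n$ lies on a geodesic ray from the identity to $x_n$, then $\gamma_n^{-1}x_n$ and $\gamma_n^{-1}$ cannot converge to the same point.
\end{enumerate}
Moreover, being projective Anosov is an open condition on representations.
\end{lemma}

For $x\in\Lambda$, let $v_x$ be a unit vector in $x$, and let $f_x$ be a unit covector with kernel $H_x$. We identify the complement of $H_y$ with the Euclidean affine space $A_y=\{f_y=1\}$. In $A_y$ the lines through $y$ are parallel, and they form a $k$-dimensional affine space $A_y/y$.

\section{Porosity of the Limit Set}
As in Yao~\cite{Y}, we produce a projective line inside $\Lambda$ and then apply transversality. We find the line by a direct blow-up, without using a measure.

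\begin{proof}[Proof of Theorem~\ref{porous}]
Suppose that $\Lambda$ is not porous, and let $\widetilde\Lambda\subset\R^d$ be the cone over it. There are $x_n\in\Lambda$ and $r_n\to0$ such that every point of the ball $B(v_{x_n},r_n)$ is within $o(r_n)$ of $\widetilde\Lambda$. Choose $\gamma_n$ on a geodesic ray to $x_n$ with $\ell(\gamma_n)=-\log r_n+O(1)$. Put $M_n=\sigma_1(\gamma_n)\gamma_n^{-1}$, so that $\|M_n\|\asymp1/r_n$.

Along a subsequence, $\gamma_n^{-1}x_n\to x$ and $\gamma_n^{-1}\to y\ne x$. By Lemma~\ref{standard}(2), we may assume that $M_nv_{x_n}$ tends to a non-zero $v\in x$, and that $r_nM_n$ tends to a map $M$ with image $y$. For $\|u\|\le1$, the vector $M_n(v_{x_n}+r_nu)$ is within $o(1)$ of $\widetilde\Lambda$. So $v+Mu\in\widetilde\Lambda$, and $\Lambda$ contains a segment with $x$ in its interior.

Now let $\eta_n\to x$ along a geodesic ray, with $\eta_n^{-1}x\to x'$ and $\eta_n^{-1}\to y'\neq x'$. Under $\eta_n^{-1}$ both endpoints of the segment tend to $y'$. Its images therefore converge to the whole line $L$ through $x'$ and $y'$, so $L\subset\Lambda$. Every $H_w$ meets $L$, and it meets $\Lambda$ only at $w$. Hence $\Lambda=L$. But a line is porous when $d\ge3$, a contradiction.
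\end{proof}

\section{Connected Limit Sets}
If $\Lambda$ does not span $\R^d$, then $\dim_H\Lambda\le d-2$. In this section and the next, we assume that $\Lambda$ is connected and spans $\R^d$. The following dichotomy is essentially due to Zimmer~\cite{Z}; see also \cite{DGK}.

\begin{lemma}\label{dichotomy}
Either $\Lambda$ lies in an affine chart, or $\Lambda$ is a non-contractible circle and $f_x/f_y$ takes opposite signs on the two components of $\Lambda\setminus\{x,y\}$ for all $x\ne y$.
\end{lemma}
\begin{proof}
If some $f_x/f_y$ has constant sign on $\Lambda\setminus\{x,y\}$, then one of $f_x\pm f_y$ does not vanish on $\Lambda$. Otherwise every pair of points disconnects $\Lambda$, so $\Lambda$ is a circle by Moore's characterization. It does not lift to the sphere, since on a lift neither $f_x$ nor $f_y$ could change sign.
\end{proof}

\begin{proposition}\label{convex}
If $\Lambda$ lies in an affine chart, then it lies on the boundary of its convex hull $\Omega$. So $\dim_H\Lambda\le d-2$, and equality holds only if $\Lambda=\partial\Omega$.
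\end{proposition}
\begin{proof}
The connected set $\Lambda$ has exactly two lifts to the sphere, so $\Gamma$ preserves $\Omega$. If $w$ is not a cut point of $\Lambda$, then $H_w$ supports $\Omega$. Such points exist in any continuum, and they are dense by minimality. So every $H_w$ supports $\Omega$, and $H_w\cap\Omega=\{w\}$.

Suppose that $U=\partial\Omega\setminus\Lambda$ is non-empty. By Lemma~\ref{standard}(2), $\Gamma$ acts properly on $U$. At almost every $p\in U$, viewed as a unit vector, let $\phi_p$ be a unit covector defining the tangent hyperplane. The Jacobian of $\gamma$ along $\partial\Omega$ at $p$ is
\[
\frac{\|\phi_p\circ\gamma^{-1}\|}{\|\gamma p\|^{d-1}}\ge e^{-\psi(\gamma)}\frac{\|\phi_p\circ\gamma^{-1}\|}{\|\gamma^{-1}\|}.
\]
The last quotient tends uniformly to $|\phi_p(v_y)|$ as $\gamma^{-1}\to y$. For no $y\in\Lambda$ does $\phi_p(v_y)$ vanish almost everywhere on $U$: otherwise the same would hold for all of $\Gamma y$, which spans $\R^d$. By compactness of $\Lambda$, there is a compact $K\subset U$ such that $\gamma K$ has area $\gtrsim e^{-\psi(\gamma)}$ for all $\gamma$.

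The sets $\gamma K$ have bounded overlap, so the numbers $Z_n=\sum_{|\gamma|=n}e^{-\psi(\gamma)}$ are summable. Lemma~\ref{standard}(3) gives $Z_{n+m}\lesssim Z_nZ_m$, so $Z_n$ decays exponentially. Hence $\Phi_\Gamma(k-\varepsilon)<\infty$ for small $\varepsilon>0$, and Theorem~\ref{psw} gives $\dim_H\Lambda<d-2$.
\end{proof}

\section{Non-Contractible Limit Circles}
By Theorem~\ref{psw}, Lemma~\ref{dichotomy} and Proposition~\ref{convex}, Theorem~\ref{main} reduces to the following statement.

\begin{theorem}\label{circle}
In the second case of Lemma~\ref{dichotomy},
\[
\alpha(\Gamma)\le k+\min\big\{1-c,\ \tfrac12+C/\sqrt{\log d}\big\}.
\]
\end{theorem}

The proof has four steps. Assuming $\alpha(\Gamma)>k+\beta$, we first select many elements with a common ratio $\kappa\approx\psi/\ell$. Second, we bound $\kappa$ by packing convex hulls of arcs. Third, we show that at most scales, limit points on a line cannot interlace with parallel limit hyperplanes. Finally, we show that each of these two families appears at a proportion of about $\beta$ of all scales, or more. So $2\beta$ is at most about $1$.

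Orient $\Lambda$, and pass to the subgroup of index at most two that preserves the orientation. For $y\in\Lambda$, the set $\Lambda\setminus\{y\}\subset A_y$ is linearly ordered. For $x\ne y$, let $t_{x,y}=\pm f_x/f_y$ be the affine function on $A_y$ such that
\begin{equation}\label{order}
t_{x,y}(w)<0\ \text{ for }w<x,\qquad t_{x,y}(w)>0\ \text{ for }w>x.
\end{equation}
For a closed arc $K\not\ni y$, let $\widehat K$ be its convex hull in $A_y$. By \eqref{order}, disjoint arcs have disjoint hulls. Each hull has non-empty interior. Indeed, if the repelling point of $\gamma$ is interior to $K$, then $\gamma^nK$ eventually contains a spanning subset of $\Lambda$.

\subsection{A Large Set of Similar Elements}
Fix $\beta\in(0,1)$ with $\alpha(\Gamma)>k+\beta$. Fix disjoint closed arcs $I,J$, and closed arcs $I_0,J_0$ in their respective interiors. From now on, constants implicit in $O(\cdot)$, $\asymp$ and $\gtrsim$ may depend on all fixed data but not on the parameter $T$ below, and $o(1)$ refers to $T\to\infty$.

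The next lemma is a standard selection argument; compare \cite{AMS,JLPX}.

\begin{lemma}\label{block}
For arbitrarily large $T$, there are $\kappa\in[0,k]$ and a finite set $S\subset\Gamma$ with $\#S\ge e^{(\kappa+\beta)T}$ such that:
\begin{enumerate}
\item $\ell(g)=T+O(1)$ and $\psi(g)=\kappa T+O(1)$ for $g\in S$;
\item $g(\Lambda\setminus J_0)\subset I_0$ for $g\in S$;
\item the arcs $gI$, $g\in S$, are pairwise disjoint, and so are the arcs $g^{-1}J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\beta<\beta'<\alpha(\Gamma)-k$, and sort $\Gamma$ by the integer parts of $\ell$ and $\psi$. There are $O(T)$ classes with $\lfloor\ell\rfloor=T$. So for infinitely many $T$, some class satisfies (1) for some $\kappa$ and has at least $e^{(\kappa+\beta')T}$ elements.

Given $(x,y)\in\Lambda^2$, choose $a,a'\in\Gamma$ with $ax$ interior to $I_0$ and $a'y$ interior to $J_0$. Then $a\gamma a'^{-1}$ satisfies (2) whenever $(\gamma,\gamma^{-1})$ is near $(x,y)$. By compactness, finitely many pairs $(a,a')$ suffice. So we can arrange (2), keeping (1) and losing a bounded factor in cardinality.

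By (2), as $T\to\infty$ the elements $g$ accumulate only in $I_0$, and their inverses only in $J_0$. So $g$ is within bounded distance of any geodesic ray from the identity to a point of $gI$. If $gI$ meets $g'I$, then (1) and Lemma~\ref{standard}(3) give $|g^{-1}g'|=O(1)$. Thus each $gI$ meets boundedly many others, and the same holds for the arcs $g^{-1}J$. We obtain (3) by losing another bounded factor.
\end{proof}

Let $g\in S$, $\bar x\in I$ and $y\in J$, and put $x=g\bar x$, $\bar y=g^{-1}y$. Lemma~\ref{standard}(2) gives
\begin{equation}\label{norms}
\|gv_{\bar x}\|\asymp\|f_y\circ g\|\asymp\sigma_1(g),\qquad \|g^{-1}v_y\|\asymp\|f_{\bar x}\circ g^{-1}\|\asymp\sigma_d(g)^{-1}.
\end{equation}
The projective map $g:A_{\bar y}\to A_y$ is affine, being the restriction of $\pm g/\|f_y\circ g\|$. By \eqref{norms}:
\begin{itemize}
\item[(E1)] it multiplies volumes by a factor $\asymp e^{-(1+\kappa)T}$;
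\item[(E2)] the induced map $A_{\bar y}/\bar y\to A_y/y$ is $O(1)$-Lipschitz and multiplies volumes by a factor $\asymp e^{-\kappa T}$;
\item[(E3)] $t_{x,y}\circ g=\lambda\,t_{\bar x,\bar y}$ with $\lambda\asymp e^{-T}$.
\end{itemize}

\subsection{Upper Bound of $\kappa$}
\begin{proposition}\label{kappa}
For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$, such that $\kappa\le\varepsilon+C_\varepsilon(1-\beta)+o(1)$.
\end{proposition}

Fix $y\in J$ and write $t_x=t_{x,y}$. We first show that hulls of arcs can almost tile a larger hull only if they are thin.

\begin{lemma}\label{thin}
For $\varepsilon\in(0,\frac12)$ there are $N\ge2$ and $C'$, depending only on $\varepsilon$, with the following property. Let $K_1<\dots<K_N$ be disjoint subarcs of an arc $K\subset I$, and let $x_i\in K_i$. Put $P=\widehat K$, $P_i=\widehat K_i$ and $D=\frac1N\sum_i\log\frac{|P|}{N|P_i|}$. Then
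\[
\frac1N\sum_i\log\frac{\E_P|t_{x_i}|}{\E_{P_i}|t_{x_i}|}\ge(1-\varepsilon)\log N-C'D.
\]
\end{lemma}
\begin{proof}
Put $\eta=\varepsilon/11$ and let $N$ be large. Since $\sum|P_i|\le|P|$, we have $D\ge0$. Moreover, there is $D_0=D_0(N)>0$ such that $D\le D_0$ forces $|P_i|/|P|\ge(1-\frac1N)\frac1N$ for all $i$. The $i$-th summand is always at least $\log(|P_i|/|P|)$. So the left side is at least $-\log N-D$, which settles the case $D>D_0$.

Suppose that $D\le D_0$ and $2\eta N<i\le(1-2\eta)N$. For $w\in K_i$, put $h_w=t_w/\E_P|t_w|$. By \eqref{order}, $h_w$ is negative on $P_j$ for $j<i$ and positive on $P_j$ for $j>i$. These bodies fill a proportion at least $1-2/N$ of $P$. Lemma~\ref{signs} therefore gives $\E_P|h_w-h_{w'}|\le2C_\eta/N$ for $w,w'\in K_i$.

If $a<a'$ are the endpoints of $K_i$, then $h_{a'}\le0\le h_a$ on $P_i$. So on $P_i$,
\[
|h_{x_i}|\le|h_{x_i}-h_a|+|h_{x_i}-h_{a'}|.
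\]
By \eqref{borell}, $\E_{P_i}|h_{x_i}|\le C_\eta'(\log N)/N$. The remaining indices have proportion at most $5\eta$. Hence the left side is at least
\[
(1-5\eta)\log\frac N{C'_\eta\log N}-5\eta\log(2N)\ge(1-\varepsilon)\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kappa}]
Keep $N^n$ elements of $S$, where $n\log N=(\kappa+\beta)T+O(1)$, and choose $x_g\in gI$ for each of them. Arrange the arcs $gI$, in their order, as the leaves of an $N$-ary tree of depth $n$. Assign $I$ to the root, and to every other vertex the smallest subarc of $I$ containing its leaves.

Apply Lemma~\ref{thin} at each interior vertex, with each $x_i$ uniformly distributed among the points $x_g$ below the $i$-th child. Average over each level and sum over levels. Both sides telescope. By (E3), the left sides add up to $T+O(1)$. By (E1), the quantities $D$ add up to
\[
(1+\kappa)T-n\log N+O(1)=(1-\beta)T+O(1).
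\]
Thus $(1-\varepsilon)(\kappa+\beta)\le1+C'(1-\beta)+o(1)$. This gives $\kappa\le2\varepsilon+(2C'+1)(1-\beta)+o(1)$.
\end{proof}

\subsection{A Forbidden Configuration}
\begin{definition}
A \emph{marking} is a triple $\z=(x,y,t)$, where $x\ne y$ lie in $\Lambda$ and $t$ is a positive multiple of $t_{x,y}$. Let $L$ be the line through $x$ and $y$.
\begin{enumerate}
\item A \emph{forward neighbor} of $\z$ at $p>0$ is a marking $(x',y,t')$ with $x'\in L$ and $t'=t-p$ on $L$.
\item A \emph{backward neighbor} of $\z$ at $q>0$ is a marking $(x,y',t')$ with $1/t'=1/t-1/q$. In particular, $H_{y'}=\{t=q\}$.
\end{enumerate}
\end{definition}

We attach two non-decreasing functions of $r>0$ to $\z$. Let $\mathcal C(\z,r)$ be the connected component of $x$ in
\[
\{w\in\Lambda\setminus\{y\}:|t(H_w\cap L)|\le r\}.
\]
It is a closed arc. Let $\pi(\z,r)$ be the volume of the projection of its hull to $A_y/y$. Next, let $\mathcal D(\z,r)\subset A_y$ be the convex hull of $\{w\in\Lambda:0\le t(w)\le r\}$. Let $m(\z,r)$ be the largest volume of a section of $\mathcal D(\z,r)$ by a level set of $t$, again measured in $A_y/y$.

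Fix $\theta\in(0,\frac12]$, and put
\begin{equation}\label{zeta}
R=\frac2\theta,\qquad \zeta=\max\Big\{\frac\theta{10},\ \frac14\Big(k\theta-\log\frac{k+1}\theta\Big)\Big\}.
\end{equation}
For $r>1$, call $\z$ \emph{$r$-good} if
\[
\pi(\z,r)\le e^\zeta\pi(\z,1/r)\quad\text{and}\quad m(\z,r)\le e^\zeta m(\z,1/r).
\]
This notion is $\Gamma$-invariant. If $\z$ is $R^2$-good, then multiplying $t$ by a factor in $[1/R,R]$ gives an $R$-good marking.

The next lemma is in the spirit of the fact that minimizing orbits do not cross (Mather~\cite{Ma}).

\begin{lemma}\label{forbidden}
Let $\theta\le p_1<q_1<p_2<q_2<q_3\le1$, each of these five numbers being at least twice the one before it. No $R$-good marking has $R$-good forward neighbors at $p_1,p_2$ and $R$-good backward neighbors at $q_1,q_2,q_3$.
\end{lemma}
\begin{proof}
Suppose that $\z=(x,y,t)$ does. Let $\z_1,\z_2$ be the forward neighbors, with points $x_1,x_2$. Let $y_1,y_2,y_3$ be the points of the backward neighbors, and let $\z'=(x,y_3,t')$ be the last of these neighbors. By \eqref{order}, $t-q_i$ is negative before $y_i$ and positive after it. Hence
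\[
x<x_1<y_1<x_2<y_2.
\]
If $x<w<x_i$, then $H_w$ meets $L$ between $x$ and $x_i$. Writing $[x,x_i]$ for the arc of $\Lambda$, we deduce that
\[
\mathcal C(\z,1/R)\subset\mathcal C(\z_i,R),\qquad [x,x_i]\cup\mathcal C(\z_i,1/R)\subset\mathcal C(\z,R).
\]
Put $\Pi=\pi(\z,R)$, and let $P_i$ be the hull of $\mathcal C(\z_i,1/R)$. The projections of $P_1$ and $P_2$ lie in a common set of volume $\Pi$. By goodness, each has volume at least $e^{-2\zeta}\Pi$.

The hyperplanes of $x,y_1,y_2$ meet $L$ at $t=0,q_1,q_2$, so the arcs $\mathcal C(\z_i,1/R)$ avoid these three points. Therefore
\[
P_1\subset\{0\le t\le q_1\},\qquad P_2\subset\{q_1\le t\le q_2\}.
\]
Now $t'=t/(1-t/q_3)$, and convex hulls in $\{t<q_3\}$ are the same in $A_y$ and $A_{y_3}$. Since $q_2\le q_3/2$, the body $\mathcal D(\z',R)$ contains $x$, $P_1$ and $P_2$. We claim that it has a section $\{t=h\}$, with $q_1\le h\le q_2$, whose volume in $A_y/y$ is at least $\lambda\Pi$, where
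\[
\lambda=\max\Big\{2e^{-2\zeta}-1,\ \frac{\theta e^{-2\zeta}}{k+1}\Big\}.
\]
For the first value, note that every line through $y$ meeting both $P_1$ and $P_2$ meets the section $\{t=q_1\}$. For the second, consider the part $Q$ of the hull of $P_2\cup\{x\}$ where $t\ge q_1$. It contains $P_2$ and a segment of $L$ of $t$-length at least $\theta$. The $t$-length of the chords of $Q$ in the direction $y$ is a concave function on the projection of $Q$. So its integral is at least $\theta e^{-2\zeta}\Pi/(k+1)$. As $q_2-q_1\le1$, Fubini's theorem proves the claim.

On the other hand, points of $\Lambda$ with $0\le t'\le1/R$ satisfy $0\le t\le\theta/2$, so they lie in $[x,y_1]\subset\mathcal C(\z,R)$. Thus every section of $\mathcal D(\z',1/R)$ has $t\le\theta/2$ and volume at most $\Pi$ in $A_y/y$.

Up to a constant factor, the change of chart $A_y\to A_{y_3}$ is $v\mapsto v/(1-t(v)/q_3)$. It multiplies the volume of a section $\{t=h\}$ by a constant times $(1-h/q_3)^{-k}$. Since $\z'$ is $R$-good and $q_1\ge2\theta$,
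\[
e^\zeta\ge\lambda\Big(\frac{1-\theta/(2q_3)}{1-q_1/q_3}\Big)^k\ge\lambda e^{k\theta}.
\]
If $\zeta=\theta/10$, then $\lambda\ge1-4\zeta\ge e^{-5\zeta}$, so $6\zeta\ge\theta$, which is false. Otherwise the second value of $\lambda$ gives $3\zeta\ge k\theta-\log\frac{k+1}\theta=4\zeta$, which is also false.
\end{proof}

For $g\in S$, $x\in gI$ and $y\in J$, put $\z_\tau=(x,y,e^\tau t_{x,y})$. Let $\varepsilon_0=10\kappa(\log R)/\zeta$.

\begin{lemma}\label{bad}
Fix $0<B\le\log R$. In any arithmetic progression of step $B$, at most $(\varepsilon_0+o(1))T/B$ terms $\tau\in[0,T]$ are such that $\z_\tau$ is not $R^2$-good. The set of all such $\tau\in[0,T]$ has measure at most $(\varepsilon_0+o(1))T$.
\end{lemma}
\begin{proof}
By compactness, $\pi(\cdot,1)\asymp m(\cdot,1)\asymp1$ on the markings $(x',y',t_{x',y'})$ with $(x',y')\in I\times J$. By (E2) and (E3), the monotone functions $\log\pi(\z_0,e^{-\tau})$ and $\log m(\z_0,e^{-\tau})$ each vary by $\kappa T+O(1)$ on an interval $[0,T+O(1)]$. If $\z_\tau$ is not $R^2$-good, one of them varies by more than $\zeta$ on $[\tau-2\log R,\tau+2\log R]$. Along the progression, these windows overlap at most $5(\log R)/B$ times. This proves the first assertion. The second follows by averaging over progressions.
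\end{proof}

\subsection{Entropy Along Lines}
Let $(g_n)_{n\in\mathbb Z}$ be independent and uniform in $S$. Define random points by
\[
\{x\}=\bigcap_{n\ge0}g_0\cdots g_nI,\qquad \{y\}=\bigcap_{n\ge1}g_{-1}^{-1}\cdots g_{-n}^{-1}J.
\]
Put $g=g_0$ and $(\bar x,\bar y)=g^{-1}(x,y)$. Then $(\bar x,\bar y)$ has the same law as $(x,y)$, and $y,g,\bar x$ are independent. By Lemma~\ref{block}(3), $\bar y$ carries the same information as $(g,y)$, and $x$ the same as $(g,\bar x)$.

Let $L$ be the line through $x$ and $y$, and let $L^*$ be the span of $f_{\bar x}$ and $f_{\bar y}$. Let $X$ be the position of $x$ on $L\cap A_y$. Let $Y$ be the position of $f_{\bar y}/f_{\bar y}(v_{\bar x})$ on the line $\{f\in L^*:f(v_{\bar x})=1\}$. Both positions are measured by arc length from the point nearest to $0$, so they are bounded. For an integer $b\ge2$, let $X_j$ and $Y_j$ be the $b$-adic intervals of length $b^{-j}$ containing them.

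We write $\Ent$ for Shannon entropy. The next argument is a version of Ruelle's inequality, as in Ledrappier--Young~\cite{LY}.

\begin{lemma}\label{entropy}
For $n=\lceil T/\log b\rceil$, both $\Ent(X_n\mid y,L)$ and $\Ent(Y_n\mid\bar x,L^*)$ are at least $\beta T-O(1)$.
\end{lemma}
\begin{proof}
Identify $A_y/y$ isometrically with $\R^k$, continuously in $y\in J$. Let $u_i$ be the dyadic cube of side $2^{-i}$ containing the image of $x$, and define $\bar u_i$ likewise from $(\bar x,\bar y)$. We have $\Ent(u_i\mid y)=\Ent(\bar u_i\mid\bar y)=\Ent(\bar u_i\mid g,y)$. Hence
\begin{align*}
\Ent(g\mid y)-\Ent(g\mid y,u_i)&=\Ent(\bar u_i\mid g,y)-\Ent(u_i\mid g,y)\\
&\le\Ent(\bar u_i\mid u_i,g,y)\le\kappa T+O(1).
\end{align*}
The last step holds because, by (E2), the preimage of a cube meets $O(e^{\kappa T})$ cubes of the same size. Letting $i\to\infty$ gives
\[
\Ent(g\mid y,L)\ge\log\#S-\kappa T-O(1)\ge\beta T-O(1).
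\]
If $x'\in g'I$ with $g'\ne g$, then $g^{-1}x'\notin I$, while $\bar x\in I_0$. So $|t_{\bar x,\bar y}(g^{-1}x')|\gtrsim1$, and by (E3) the distance from $x$ to $x'$ in $A_y$ is $\gtrsim e^{-T}$. Thus $(y,L,X_n)$ leaves $O(1)$ possibilities for $g$, which proves the first bound.

The second bound is the same statement for the dual action and the reversed sequence. Indeed, $f\mapsto f\circ g$ has the same singular values as $g$, and \eqref{norms} is symmetric under this exchange. The covectors $f_{\bar y},f_{\bar x}$ take the roles of $x,y$.
\end{proof}

\begin{proposition}\label{half}
Let $b$ be an integer with $B=\log b\ge4$, and take $\theta=e^{-B^2}$ in \eqref{zeta}. Then
\[
\beta\le\frac12+\frac{14}B+\frac{30B^2\kappa}\zeta+o(1).
\]
\end{proposition}
\begin{proof}
\textbf{Forward neighbors.} Condition on $(y,L)$, so that $X$ determines $x$. Let $t$ be the positive multiple of $t_{x,y}$ with unit slope along $L\cap A_y$; the multiplier is $\asymp1$. By \eqref{order}, we can orient $L$ so that $t$ is increasing for every $x\in\Lambda\cap L\cap A_y$. Say that $X$ is \emph{good at level $j$} if $(x,y,b^jt)$ is $R^2$-good.

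Each $b$-adic interval of level $j$ has $b$ children. Call a child \emph{occupied} if the values in it that are good at level $j$ have positive conditional probability. Call $X$ \emph{active at level $j$} if at least two occupied children of $X_j$ lie to the right of $X_{j+1}$. In that case $(x,y,b^jt)$ has an $R^2$-good forward neighbor at a point of $[1/b,1]$.

If $X$ is good and not active, then almost surely it lies in one of the last two occupied children. Therefore
\[
\Ent(X_{j+1}\mid X_j,y,L)\le\log3+B\Pr(X\text{ is active or not good at level }j).
\]
Sum over $0\le j<n$. By Lemmas~\ref{bad} and~\ref{entropy}, the expected number of active levels is at least $(\beta-\frac{\log3}B-\varepsilon_0-o(1))T/B$.

Let $\mathcal A^+$ be the set of $\tau\in[0,T]$ such that $e^\tau t_{x,y}=\lambda b^jt$ for some active level $j$ and some $\lambda\in[1,b)$.

\textbf{Backward neighbors.} Condition on $(\bar x,L^*)$, and put $\bar t=|f_{\bar y}(v_{\bar x})|\,t_{\bar x,\bar y}$. With a suitable orientation of the line, two values $Y,Y'$ give functions related by $1/\bar t'=1/\bar t-(Y'-Y)$. Repeat the argument above for $Y$ and the markings $(\bar x,\bar y,b^{-j}\bar t)$. At an active level, this marking has an $R^2$-good backward neighbor at a point of $[1,b]$. By (E3), $g$ carries these markings to $\z_\tau$ with $\tau=T+O(1)-jB$, so Lemma~\ref{bad} applies again.

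Let $\mathcal A^-$ be the set of $\tau\in[0,T]$ such that $e^\tau t_{x,y}\circ g=\lambda b^{-j}\bar t$ for some active level $j$ and some $\lambda\in(1/b,1]$. We have shown that
\begin{equation}\label{many}
\E|\mathcal A^\pm|\ge\Big(\beta-\frac{\log3}B-\varepsilon_0-o(1)\Big)T.
\end{equation}
For $\tau\in\mathcal A^+$ (respectively, $\mathcal A^-$), the marking $\z_\tau$ has a forward (respectively, backward) neighbor at a point of $[1/b,b]$. This neighbor is an $R^2$-good marking rescaled by a factor in $[1/b,b]$.

\textbf{The two sets rarely meet.} Suppose that $\z_{\tau_0}$ is $R$-good. We claim that
\[
\big|\mathcal A^+\cap\mathcal A^-\cap[\tau_0+B,\tau_0+B^2-B]\big|\le12B.
\]
Otherwise this set contains five points $\tau$ that are congruent modulo $3B$. Take their neighbors and rescale them by $e^{\tau_0-\tau}$. We obtain $R$-good neighbors of $\z_{\tau_0}$ at five points of $[\theta,1]$, with consecutive ratios at least $b$. Each can be chosen forward or backward at will, which contradicts Lemma~\ref{forbidden}.

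Averaging over $\tau_0$ and using Lemma~\ref{bad}, we get $|\mathcal A^+\cap\mathcal A^-|\le(24/B+\varepsilon_0+o(1))T$. Together with \eqref{many}, this gives
\[
2\beta\le1+\frac{24+2\log3}B+3\varepsilon_0+o(1).
\]
Since $\log R\le2B^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
Let $T\to\infty$ along a sequence on which $\kappa$ converges. Propositions~\ref{kappa} and~\ref{half} then hold for the limit $\kappa$, without the terms $o(1)$. All constants below are absolute.

First fix $b$ with $14/B\le1/8$. Since $\zeta\ge\theta/10$, Proposition~\ref{half} gives $\beta\le\frac58+C_1\kappa$. Proposition~\ref{kappa} with $\varepsilon=1/(8C_1)$ then gives $\beta\le\frac34+C_2(1-\beta)$. Hence $\beta\le1-c$, where $c=1/(4+4C_2)$.

Next, Proposition~\ref{kappa} with $\varepsilon=1$ gives $\kappa\le C_3$. For large $k$, take the largest integer $b$ with $B^2\le\frac12\log k$. Then $\theta\ge k^{-1/2}$ and $\zeta\ge\sqrt k/8$, so
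\[
\beta\le\frac12+\frac{14}B+\frac{120\,C_3\log k}{\sqrt k}\le\frac12+\frac C{\sqrt{\log d}}.
\]
Enlarging $C$ covers the remaining values of $k$. Both bounds hold for every $\beta\in(0,1)$ with $k+\beta<\alpha(\Gamma)$, which proves the theorem.
\end{proof}

\section{Limit Circles of Large Dimension}
We use reducible representations of the type studied by Barbot~\cite{Ba} for $d=3$. We choose the character to be almost as large as the Anosov condition allows. We choose the cocycle so that the limit set contains a blender, in the sense of Bonatti--D\'iaz~\cite{BD}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
\textbf{A Schottky group and a character.} Let $N$ be large. For $1\le i\le N$, put
\[
\delta=\frac1{10N},\qquad a_i=\frac iN,\qquad b_i=-1-\frac iN,\qquad g_i(z)=a_i-\frac{\delta^2}{z-b_i}.
\]
The map $g_i$ sends the exterior of $[b_i-\delta,b_i+\delta]$ onto $(a_i-\delta,a_i+\delta)$. So the $g_i$ freely generate a Schottky group $F\subset\mathsf{PSL}(2,\R)$. Define $\chi:F\to\R_{>0}$ by $\chi(g_i)=1/(2\delta)$.

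Up to sign, the matrices of $g_i$ and $g_i^{-1}$ multiply the second coordinate of $(z,1)$ by $(z-b_i)/\delta$ and $(z-a_i)/\delta$. Apply a reduced word $\gamma$ of length $n$ to $z=-\frac12$, letter by letter. A letter following one of the same sign contributes a factor at least $1/\delta$. Every other letter contributes at least $9$. If there are $s$ letters of the first kind, then the exponent sum of $\gamma$ has absolute value at most $s+1$. Hence $\chi(\gamma)^{\pm1}\lesssim2^{-n}\|\gamma\|$. So for some $\eta>0$,
\begin{equation}\label{dominated}
\chi(\gamma)^{\pm1}\lesssim\|\gamma\|^{1-\eta}.
\end{equation}

\textbf{A closed surface.} Let $\Sigma=\Sigma_0\cup\Sigma_1$ be the double of the convex core $\Sigma_0$ of $F$, and let $\Gamma_0=\pi_1\Sigma\supset F$. Let $j:\Gamma_0\to\mathsf{SL}(2,\R)$ lift its holonomy. The folding map $\Sigma\to\Sigma_0$ is $1$-Lipschitz, so it induces a retraction $r:\Gamma_0\to F$ with $\|r(\gamma)\|\lesssim\|\gamma\|$. Extend $\chi$ to $\Gamma_0$ through $r$. Then \eqref{dominated} still holds, and $\rho_0=j\oplus\chi I_k$ is projective Anosov.

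Representations of the form
\[
\rho=\begin{pmatrix}j&0\\u&\chi I_k\end{pmatrix}
\]
correspond to cocycles with values in $\mathsf M=\operatorname{Hom}(\R^2,\R^k)$. They are projective Anosov, since they have conjugates arbitrarily close to $\rho_0$. The values $u(g_i)$ can be prescribed freely. Indeed, the obstruction to extending a cocycle from $F$ lies in $H^2(\Sigma,\Sigma_0;\mathsf M)\cong H_0(\Sigma_1;\mathsf M)$. This group vanishes because $\mathsf M$ is a sum of irreducible two-dimensional $\pi_1\Sigma_1$-modules.

So for any $c_1,\dots,c_N\in\R^k$, we can arrange that in the chart $\{(z,1,p)\}$,
\[
\rho(g_i)(z,p)=\Big(g_i(z),\ c_i\pm\frac p{2(z-b_i)}\Big).
\]
Let the $c_i$ run periodically through a $\frac1{20}$-net of the closed unit ball. Its cardinality $M$ depends only on $k$.

\textbf{The dimension.} Call a segment \emph{admissible} if it is the graph over $[0,2]$ of an affine map $\phi$ with $|\phi|\le1$. The preimage of its line under $\rho(g_i)$ is the graph of the affine map
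\[
\phi_i(z)=\pm2(z-b_i)\big(\phi(g_i(z))-c_i\big).
\]
The map $\phi$ is $1$-Lipschitz. So for large $N$, any $M$ consecutive indices include one with $|\phi\circ g_i-c_i|\le\frac1{10}$ on $[0,2]$. For that index, $|\phi_i|\le\frac45$ on $[0,2]$. We conclude the following.
\begin{enumerate}
\item Every admissible segment contains the $\rho(g_i)$-image of an admissible segment for at least $\lfloor N/M\rfloor$ indices $i$.
\item In the coordinate $z$, these images are more than $1/(2N)$ apart, and the maps have derivative greater than $\delta^2/20$ along the segments.
\item Each $\rho(g_i)$ maps $[0,2]\times\{|p|\le3\}$ into its interior.
\end{enumerate}
The admissible segments form a compact family, and all our inequalities have room to spare. So (1)--(3) hold for every representation $\rho'$ near $\rho$.

By (3), the maps $\rho'(g_i)$ contract the Hilbert metric of this convex body. Their attractor is a closure of attracting fixed points, so it lies in $\Lambda^1(\rho'(\Gamma_0))$. Iterating (1) and (2), and applying the mass distribution principle, we see that the attractor meets every admissible segment in a set of dimension at least
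\[
s_N=\frac{\log\lfloor N/M\rfloor}{\log(2000N^2)}.
\]
This applies to all the parallel segments $[0,2]\times\{p\}$ with $|p|\le1$. The slicing inequality $\int^*\mathcal H^{s}(A\cap(\R\times\{p\}))\,dp\lesssim\mathcal H^{k+s}(A)$ \cite[Theorem 7.7]{Mat} now gives $\dim_H\Lambda^1(\rho'(\Gamma_0))\ge k+s_N$. Finally, $s_N\to\frac12$ as $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).
\bibitem{Ba} T. Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. 14 (2010).
\bibitem{BJ} C. Bishop and P. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997).
\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem{BD} C. Bonatti and L. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).
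\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.
\bibitem{DGK} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.
\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).
\bibitem{JLPX} Y. Jiao, J. Li, W. Pan and D. Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.
\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017).
\bibitem{La} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).
\bibitem{LL} F. Ledrappier and P. Lessa, \emph{Dimension gap and variational principle for Anosov representations}, arXiv:2310.13465.
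\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms II}, Ann. of Math. 122 (1985).
\bibitem{LPX} J. Li, W. Pan and D. Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: the theory and applications}, arXiv:2311.10265.
\bibitem{Lu} J. Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. 35 (1998).
\bibitem{Ma} J. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991).
\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.
\bibitem{PSW} M. B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. 27 (2023).
\bibitem{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
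\bibitem{Y} Z. Yao, \emph{Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity}, arXiv:2604.18365.
\bibitem{YZ} Z. Yao and J. Zhang, \emph{Non-Hitchin Borel Anosov representations from surface groups to $\mathrm{SL}_{3k}\R$}, arXiv:2609.12809.
\bibitem{Z} A. Zimmer, \emph{Projective Anosov representations, convex cocompact actions, and rigidity}, arXiv:1704.08582.
\end{thebibliography}
\end{document}
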